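# What Can Be Derived in a Rely-Guarantee Style without Ghost Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rely and guarantee conditions are relations on the shared state, and many proofs that use them must first extend that state with ghost variables. This paper determines when ghost variables can be avoided by choosing a different program. The answer depends only on the atomic instructions available, taken to be deterministic operations on single readable variables. For total correctness, every solvable task for $n$ threads has a ghost-free derivation if and only if consensus has one, if and only if a single variable supports a structure that we call an $n$-arbiter. The resulting hierarchy has every level occupied, and it differs from Herlihy's consensus hierarchy by unbounded amounts. For partial correctness there are just two possibilities: either every solvable task is derivable, or only the tasks that need no communication are. Compare-and-swap makes every solvable task derivable. Reads, writes, swap, test-and-set and fetch-and-add, even in combination, yield only communication-free tasks, and no mutual exclusion algorithm built from them has a ghost-free rely/guarantee proof.

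## 1. Introduction

The purpose of a concurrent refinement calculus is to obtain correct programs from specifications, one thread at a time. The calculus of Hayes, Meinicke and Meiring [HMM21], continued in [HJM24, HMJ25], does this with Jones' rely and guarantee conditions [Jon83], and does not assume that expressions or assignments are atomic. This paper asks which problems can be solved in that way.

**Ghost variables.** A rely condition cannot mention the control state or the registers of another thread. The traditional remedy is to copy them into *ghost* (auxiliary) variables, updated atomically with the steps of the program. This makes the method complete [OG76, XdRH97], but exposes the internals of each thread to the developers of the others. Jones has argued that they should be avoided in favour of abstraction [Jon10], and the laws of [HMM21] do not introduce them. The limits of that position have been explored through case studies [JY19, Yat26].

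**An example.** Suppose two threads must agree on one of their inputs. Thread $i$ can apply compare-and-swap to change a variable $x$ from $\bot$ to $in_i$, and then copy $x$ to $out_i$. Omitting the conditions that inputs are constant and outputs private, it meets the following specification.

$$
\begin{array}{ll}
\mathsf{pre} & x=\bot\\
\mathsf{rely},\ \mathsf{guar} & x'=x \ \lor\ (x=\bot\land x'\in\{in_1,in_2\})\\
\mathsf{post} & out_i'=x' \ \land\ x'\in\{in_1,in_2\}
\end{array}
$$

The two postconditions together give agreement.

The problem can also be solved with fetch-and-add. Each thread publishes its input and increments a counter, and the thread that arrives second adopts the other's input. This program is correct, but its shared state does not show who arrived first. One might hope to repair it by adding real variables that record the progress of the threads. Theorem 10.3 shows that no repair exists.

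**Contributions.** The main results are as follows.

- An exact condition on the instruction set under which all solvable $n$-thread tasks have ghost-free derivations of total correctness (Theorem 8.1).
- A translation of any deterministic algorithm, however coarse its atomic steps, into fine-grained code whose proof needs no ghost variables (Theorem 7.1). Compare-and-swap suffices for any number of threads.
- A proof that no lock built from reads, writes, swap, test-and-set and fetch-and-add has a ghost-free proof (Corollary 9.4).
- A dichotomy for partial correctness, valid for every instruction set (Theorem 10.3).

The negative results allow arbitrary relations as conditions, and any sound method of verifying an individual thread. Further laws for assignments, loops or recursion therefore cannot circumvent them.

Section 2 defines programs and derivations, and Section 3 identifies the configurations that no derivation can exclude. Arbiters are introduced in Section 4 and shown to be necessary in Section 5. Sections 6–8 show that they are sufficient. Sections 9 and 10 treat partial correctness. Earlier work is discussed alongside the results to which it relates.

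## 2. Programs and derivations

### 2.1 Machines

A *type* consists of a set $V$ of values and a set of *instructions*. An instruction has an *update* $f:V\to V$ and a result function on $V$. Applied to a variable holding $v$, it atomically stores $f(v)$ and returns the result for $v$.

Every type has a read instruction, which returns $v$ and changes nothing. A *register* type has only reads and writes. A *machine* is a collection of types that includes the register types over all sets of values.

### 2.2 Threads

A *program* has a possibly infinite set of typed shared variables, with state space $\Sigma$. It also has a set $p\subseteq\Sigma$ of initial states and $n\ge2$ threads.

Thread $i$ has a set $L_i$ of local states, with an entry state $\iota_i$. A local state $l$ is either *final* or poised at one instruction on one variable. In the latter case $\sigma\cdot l$ denotes the state obtained by applying that instruction in $\sigma$. The result of the instruction determines the next local state $l'$, and the step is written $(\sigma,l)\to_i(\sigma\cdot l,\,l')$.

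A *configuration* is a tuple $(\sigma;l_1,\dots,l_n)$. A *run* is a sequence of steps between configurations, and it is *solo* if only one thread moves. A program is *live* if it has no infinite run from an initial configuration in which every thread that takes a step either terminates or takes infinitely many steps. Thus a thread may wait for another thread that has started, but it must terminate when run alone.

The executable commands of [HMM21] fit this model. An assignment there reads variables one at a time and updates its target in a separate step, and guards are evaluated in the same manner. Fixing the order of evaluation, and any other nondeterminism, gives a thread over registers that refines the code. Every variable of that code may be counted as shared.

The result of an instruction such as fetch-and-add goes to the local state, and publishing it takes another step. Publishing it in the same step is precisely what a ghost variable would do.

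### 2.3 Derivations

Thread $i$ denotes a command $c_i$ in the trace model of [HMM21]. Its program steps are the steps of the thread, and arbitrary environment steps may occur before, between and after them. As in that paper, $\succcurlyeq$ is refinement, $\Cap$ is weak conjunction and $\lhd$ is domain restriction. The partial and total specification commands are $\lceil q\rceil$ and $[q]$.

**Definition 2.1 (derivation).** A *partial derivation* of a postcondition relation $q$ consists of relations $g_i,q_i$ on $\Sigma$ such that, with $r_i=\bigcup_{j\ne i}g_j$,

$$\mathsf{rely}\ r_i\ \Cap\ \mathsf{guar}\ g_i\ \Cap\ \{p\};\lceil q_i\rceil\ \succcurlyeq\ c_i\qquad\text{for all } i, \tag{1}$$

$$p\lhd\Big(\bigcap_i q_i\ \cap\ \big(\bigcup_i g_i\big)^*\Big)\ \subseteq\ q. \tag{2}$$

It is a *total derivation* if (1) holds with $[q_i]$ in place of $\lceil q_i\rceil$.

These are the obligations left by the laws *spec-trading* and *spec-introduce-par* of [HMM21], stated for $n$ threads. Larger relies would only make (1) harder to satisfy. Conditions over an abstraction of the shared state are included, since they can be pulled back along the retrieve function.

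Call a trace of $c_i$ *admissible* if it starts in $p$ and its environment steps satisfy $r_i$. In the trace model, (1) says exactly the following.

- Every program step of an admissible trace satisfies $g_i$.
- Every terminated admissible trace satisfies $q_i$ between its first and last states.
- In the total case, no admissible trace has infinitely many program steps.

Nothing else about the calculus is used below. Derivations will be constructed from assertions in the usual way.

**Definition 2.2 (annotation).** An *annotation* consists of relations $g_i$ and assertions $A_i(l)\subseteq\Sigma$, for $l\in L_i$, such that:

- $p\subseteq A_i(\iota_i)$;
- if $\sigma\in A_i(l)$ and $(\sigma,l)\to_i(\sigma',l')$, then $(\sigma,\sigma')\in g_i$ and $\sigma'\in A_i(l')$;
- each $A_i(l)$ is stable under $g_j$ for all $j\ne i$.

By induction, the assertions hold along all admissible traces and all runs from initial configurations. Hence an annotation establishes (1), with $q_i$ saying that the last state satisfies a final assertion of thread $i$. All guarantees constructed below are understood to include the identity relation.

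### 2.4 Tasks

A *task* has non-empty input sets $I_i$, output sets $O_i$ and a relation $\Delta\subseteq\prod_i I_i\times\prod_i O_i$. In *consensus*, inputs and outputs are bits, and all outputs must equal one and the same input. A task is *communication-free* if there are functions $\delta_i:I_i\to O_i$ such that $\Delta$ relates every $(a_1,\dots,a_n)$ to $(\delta_1(a_1),\dots,\delta_n(a_n))$. Consensus is not communication-free.

A program for a task has registers $in_i$ and $out_i$, which only thread $i$ accesses. The inputs are initially arbitrary and are never written. All other variables have fixed initial values. The postcondition $q$ says that $\Delta$ relates the initial inputs to the final outputs.

**Definition 2.3 (derivable).** A task is *totally derivable* on a machine if some program for it, using that machine's types, has a total derivation. It is *partially derivable* if some live such program has a partial derivation.

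For comparison, an *abstract algorithm* has a shared memory with initial value $m_0$. Each thread starts in a local state determined by its input, and has an output in each final local state. A step of thread $i$ applies an arbitrary function $\mathit{step}_i$ to the pair consisting of the whole memory and its own non-final local state. A task is *solvable* if some abstract algorithm has only finite runs, and produces outputs allowed by $\Delta$ whenever all threads have terminated. Consensus is solvable.

## 3. Virtual configurations

A derivation considers each thread separately. It must therefore allow for combinations of local states that never occur together.

Fix an initial state $\sigma_0$. Let $R_i\subseteq\Sigma\times L_i$ be the least sets such that:

- $(\sigma_0,\iota_i)\in R_i$;
- $R_i$ is closed under $\to_i$;
- if $(\sigma,l)\in R_i$ and $(\sigma,l')\in R_j$, where $j\neq i$ and $l'$ is not final, then $(\sigma\cdot l',\,l)\in R_i$.

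Define

$$G_i=\{(\sigma,\sigma\cdot l)\mid(\sigma,l)\in R_i,\ l\text{ not final}\},\qquad E_i=\bigcup_{j\ne i}G_j .$$

**Definition 3.1 (virtual).** A configuration $(\sigma;l_1,\dots,l_n)$ is *virtual* if $(\sigma,l_i)\in R_i$ for all $i$.

The initial configuration is virtual, and a step from a virtual configuration leads to another.

**Lemma 3.2 (virtual-correct).** For any partial derivation of $q$, we have $G_i\subseteq g_i$. If all local states of a virtual configuration with state $\sigma$ are final, then $(\sigma_0,\sigma)\in q$.

*Proof.* We show by induction on the generation of the sets $R_i$ that each $(\sigma,l)\in R_i$ is reached by an admissible trace of $c_i$ from $\sigma_0$. The first two clauses are immediate. In the third, the hypothesis for $(\sigma,l')$ makes $(\sigma,\sigma\cdot l')$ a program step of an admissible trace of $c_j$. That step lies in $g_j\subseteq r_i$, so it extends the trace of $c_i$ as an environment step. This argument also gives $G_j\subseteq g_j$.

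If all the local states are final, it follows that $(\sigma_0,\sigma)$ lies in every $q_i$ and in $(\bigcup_i g_i)^*$. Now apply (2). ∎

**Lemma 3.3 (virtual-rank).** If the program has a total derivation, there are ordinal-valued functions $\rho_i$ on $R_i$ such that:

- $\rho_i$ strictly decreases along $\to_i$;
- $\rho_i(\sigma',l)\le\rho_i(\sigma,l)$ whenever $(\sigma,l)\in R_i$ and $(\sigma,\sigma')\in E_i$.

*Proof.* On $R_i$, put $(\sigma,l)>(\tau,l')$ if $(\sigma,\sigma')\in E_i^*$ and $(\sigma',l)\to_i(\tau,l')$ for some $\sigma'$. By the preceding proof, an infinite descending chain would give an admissible trace with infinitely many program steps. Hence $>$ is well founded. Let $\rho_i$ be its rank function. The first property is immediate. For the second, every pair one $>$-step below $(\sigma',l)$ is also one $>$-step below $(\sigma,l)$. ∎

Each step from a virtual configuration therefore lowers its vector of ranks in the componentwise order, which is well founded. In particular, a program with a total derivation is live.

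Every partially derivable task is solvable. Let an abstract thread perform the entire solo run of the corresponding concrete thread in one step. These runs terminate by liveness, and their outputs are correct by Lemma 3.2.

*Related work.* The sets $R_i$ and $G_i$ are those computed by thread-modular model checking [FQ03], which is a Cartesian abstraction [MPR06]. That this abstraction loses precision on particular programs is well known. The question here concerns all programs for a given problem.

## 4. Arbiters

An arbiter lets one variable record which of two teams reached it first. The sets $W_0$ and $W_1$ below are the two verdicts. The set $B_i$ is an assertion about the variable that thread $i$ may make before its own update.

**Definition 4.1 (arbiter).** For $n\ge2$, an *$n$-arbiter* for a type consists of a value $v_0$, updates $f_1,\dots,f_n$ of the type, sets $B_1,\dots,B_n\subseteq V$ and disjoint sets $W_0,W_1\subseteq V\setminus\{v_0\}$, such that:

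- **(A1)** $v_0\in B_i$, and $f_j(B_i\cap B_j)\subseteq B_i$ for $j\ne i$;
- **(A2)** the *teams* $T_c=\{i\mid f_i(v_0)\in W_c\}$, for $c=0,1$, are non-empty and cover $\{1,\dots,n\}$;
- **(A3)** $f_i(B_i\cap W_c)\subseteq W_c$ for all $i$ and $c$.

The *rely/guarantee number* of a type is the supremum of the $n$ for which it has an $n$-arbiter, or $1$ if it has none.

Deleting threads, while keeping one in each team, turns an $n$-arbiter into an $m$-arbiter for any $2\le m\le n$.

**Lemma 4.2 (arbiter-first).** If one or more distinct threads apply their updates in sequence to $v_0$, the result lies in $W_c$, where $T_c$ contains the first of them. No $f_i$ is the identity or a constant function.

*Proof.* By (A1), the value remains in $B_j$ for every thread $j$ that has not yet moved. The first claim then follows from (A2) and (A3). The identity is excluded because $v_0\notin W_0\cup W_1$. If $f_i$ were constant and $j$ belonged to the other team, then $f_i(f_j(v_0))=f_i(v_0)$ would lie in both verdicts. ∎

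**Definition 4.3 (forgetful).** A type is *forgetful* if, for every value $v$ and all updates $f$ and $g$, the sets

$$\{f(v),\,g(f(v))\}\qquad\text{and}\qquad\{g(v),\,f(g(v))\} \tag{3}$$

intersect.

By Lemma 4.2, a forgetful type has number $1$. Conversely, suppose the sets (3) are disjoint and neither contains $v$. They are then the verdicts of a $2$-arbiter with $v_0=v$, updates $f,g$, and sets $B_1=\{v,g(v)\}$ and $B_2=\{v,f(v)\}$.

**Example 4.4 (common-instructions).** The sets (3) intersect if $f$ and $g$ commute or if either is constant. Hence registers are forgetful. So is an integer variable that supports all of read, write, swap, test-and-set (which stores $1$) and fetch-and-add.

**Example 4.5 (compare-and-swap).** Take three values $\bot,0,1$. Let $v_0=\bot$, let the members of $T_c$ replace $\bot$ by $c$, and put $B_i=V$ and $W_c=\{c\}$. Thus compare-and-swap has number $\infty$.

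**Example 4.6 (sliding-window).** A window of size $k$ [MPR18] holds a sequence of at most $k$ items. Apart from read, its instructions append an item, dropping the oldest if necessary. Its number is $k$.

For $k\ge2$, an arbiter starts from the empty sequence, and thread $i$ appends $i$. Choose any two teams. Let $B_i$ consist of the repetition-free sequences over $\{1,\dots,k\}\setminus\{i\}$, and $W_c$ of the sequences that begin with a member of $T_c$.

In a $(k+1)$-arbiter every update would be an append. Take $i$ and $j$ from different teams. The orders "$i$, $j$, the rest" and "$j$, the rest" end with the same $k$ appends, contradicting Lemma 4.2.

**Example 4.7 (shift-register).** Consider a word of $w\ge4$ bits with read, write, and logical shifts left and right by one place. For $v=10\cdots01$ and the two shifts, the sets (3) are disjoint and omit $v$. So there is a $2$-arbiter.

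In a $3$-arbiter all updates would be shifts, by Lemma 4.2. Two threads, say $1$ and $2$, would have the same shift $f$, and thread $3$ would form the other team. By (A1), $B_1\cap B_2$ is closed under $f$ and contains both $f(v_0)$ and $f_3(v_0)$. Applying $f$ to each of them $w$ times puts the zero word in both verdicts, by (A3). The number is therefore $2$.

*Related work.* Forgetfulness is a pointwise version of Herlihy's condition that operations commute or overwrite [Her91]. Two-team conditions were used by Ruppert for consensus [Rup00], and by Delporte-Gallet et al. for consensus with crash recovery [DFFR22]. Lemma 4.2 shows that an arbiter has the *$n$-recording* property of [DFFR22]. That property concerns only sequences of distinct threads, whereas (A1) must also tolerate repetitions that the shared state cannot rule out. The difference is substantial. Started from $10\cdots0$, with one thread shifting left and $w-1$ shifting right, the shift register is $w$-recording. It solves consensus for $w$ threads [Asp25].

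## 5. Consensus under interference

This section extracts an arbiter from any total derivation of consensus. Fix such a derivation, and an initial state $\sigma_0$ with $in_1=0$ and $in_2=1$.

For $(\sigma,l)\in R_i$, let $d_i(\sigma,l)$ be the value of $out_i$ at the end of the solo run of thread $i$ from $(\sigma,l)$. That run is finite by Lemma 3.3. A step of thread $i$ leaves $d_i$ unchanged.

In a virtual configuration each $d_i(\sigma,l_i)$ is a bit, because the solo run can be extended until all threads terminate, and Lemma 3.2 then applies. Call the configuration *split* if these bits are not all equal.

**Lemma 5.1 (minimal-split).** There is a split virtual configuration whose rank vector is minimal among all split virtual configurations. None of its local states is final.

*Proof.* A solo run does not depend on the inputs of the other threads. A thread running alone from the initial configuration must therefore output its own input, as it must when all inputs are equal. So the initial configuration is split, and a minimal split configuration exists by well-foundedness.

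Suppose thread $k$ is final in it, and choose $j$ with $d_j\ne d_k$. By Lemma 3.2, not every thread is final. Let $j$ take a step if it is not final, and otherwise let any non-final thread take a step. For a final thread, $d$ is the current value of its output, which other threads cannot change. Thus $d_j$ and $d_k$ are unchanged, while the rank vector decreases. This contradicts minimality. ∎

Fix such a configuration $C=(\sigma_*;l_1,\dots,l_n)$, with ranks $\alpha_i=\rho_i(\sigma_*,l_i)$. Let $X_1,\dots,X_n$ be the least sets of states satisfying

$$\sigma_*\in X_i,\qquad \sigma\in X_i\cap X_j\ \text{ and }\ j\ne i\ \Longrightarrow\ \sigma\cdot l_j\in X_i. \tag{4}$$

For $\sigma\in X_k$, call $(\sigma,\sigma\cdot l_k)$ a *$k$-edge*. Let $X$ be the set of states reachable from $\sigma_*$ along edges. It contains every $X_i$.

A local state $l$ of thread $i$ is *low* at $\sigma$ if $(\sigma,l)\in R_i$ and $\rho_i(\sigma,l)\le\alpha_i$. It is *strictly low* if the inequality is strict. Induction on (4), using Lemma 3.3, shows that $l_i$ is low at every state of $X_i$. Consequently every $k$-edge $(\sigma,\sigma')$ lies in $G_k$ and has two properties.

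- **(E1)** A low, or strictly low, local state of a thread other than $k$ at $\sigma$ remains so at $\sigma'$.
- **(E2)** Thread $k$ has a strictly low local state $l'$ at $\sigma'$ with $d_k(\sigma',l')=d_k(\sigma,l_k)$, namely the successor of $l_k$.

In particular, every thread has a low local state at every state of $X$.

**Lemma 5.2 (low-agree).** Let $\sigma\in X$ and $i\ne j$. If $l$ is strictly low for $i$ at $\sigma$, and $l'$ is low for $j$ at $\sigma$, then $d_i(\sigma,l)=d_j(\sigma,l')$.

*Proof.* Choose low local states at $\sigma$ for the remaining threads. The resulting virtual configuration has a smaller rank vector than $C$, so it is not split. ∎

It follows that all strictly low local states at $\sigma$ have the same value of $d$. For different threads this is the lemma itself. Two local states of the same thread can both be compared with a low local state of another thread. Call the common value $\mathit{col}(\sigma)$. By (E2), it is defined at the target of every edge, and

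$$\mathit{col}(\sigma')=d_k(\sigma,l_k)\qquad\text{for every $k$-edge }(\sigma,\sigma'). \tag{5}$$

**Lemma 5.3 (colour-stable).** Every edge whose source is not $\sigma_*$ preserves $\mathit{col}$. No edge has target $\sigma_*$.

*Proof.* Let $(\sigma,\sigma')$ be a $k$-edge with $\sigma\ne\sigma_*$. Since $\sigma\in X_k$ and the sets in (4) are least, $\sigma$ is the target of a $j$-edge with $j\ne k$. So thread $j$ has a strictly low local state at $\sigma$. Lemma 5.2 and (5) give

$$\mathit{col}(\sigma)=d_k(\sigma,l_k)=\mathit{col}(\sigma').$$

Now suppose $(\sigma,\sigma_*)$ is a $k$-edge. By (E2) and Lemma 5.2, $d_i(\sigma_*,l_i)=\mathit{col}(\sigma_*)$ for every $i\ne k$. The same holds for $i=k$, as follows.

- If $\sigma=\sigma_*$, it is equation (5).
- If $\sigma\ne\sigma_*$, some thread $j\ne k$ has a strictly low local state at $\sigma$, as above. By (E1) it has one at $\sigma_*$, and Lemma 5.2 applies.

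Hence $C$ is not split, a contradiction. ∎

**Theorem 5.4 (arbiter-necessary).** If $n$-thread consensus is totally derivable on a machine, then one of its types has an $n$-arbiter.

*Proof.* Put $W_c=\{\sigma\in X\setminus\{\sigma_*\}\mid \mathit{col}(\sigma)=c\}$. By (5) and Lemma 5.3, $\sigma_*\cdot l_i\in W_c$ exactly when $d_i(\sigma_*,l_i)=c$. As $C$ is split, this divides the threads into two non-empty teams.

Let $i$ and $j$ be in different teams. By (4) and Lemma 5.3, the states $\sigma_*\cdot l_i\cdot l_j$ and $\sigma_*\cdot l_j\cdot l_i$ have different colours. Instructions on different variables commute, so $l_i$ and $l_j$ are poised at the same variable. Since both teams are non-empty, all $n$ threads are poised at one variable $x$.

The states of $X$ therefore differ only in $x$, and may be identified with values of $x$. Take $v_0=\sigma_*(x)$, let $f_i$ be the update of $l_i$, and let $B_i=X_i$. Then (A1) is (4), (A2) was shown above, and (A3) is Lemma 5.3. ∎

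*Related work.* The argument descends from the valency method [FLP85, Her91]. That method does not apply directly, because the edges above may repeat a thread's instruction and may form cycles, even though every run is finite. Minimising ranks over virtual configurations replaces the choice of a last bivalent configuration.

## 6. Selectors

The positive results use a component that chooses one participating thread and makes the choice a stable property of the shared state.

**Definition 6.1 (selector).** A *selector* is a program with one initial state, together with an annotation and a partial function $\mathit{win}$ from states to threads, such that:

- **(S1)** each set $\{\sigma\mid \mathit{win}(\sigma)=j\}$ is stable under every guarantee;
- **(S2)** no state in the entry assertion $A_i(\iota_i)$ has $\mathit{win}=i$;
- **(S3)** each final local state names a thread $j$, which it *returns*, and its assertion implies $\mathit{win}=j$.

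It is *bounded* if there is a bound on the number of steps of each thread, whatever results its instructions return.

**Lemma 6.2 (arbiter-to-selector).** A machine with an $n$-arbiter has a bounded selector for $n$ threads.

*Proof.* Build a binary tree whose leaves are the threads. To a node $u$ with $m\ge2$ threads below it, assign an $m$-arbiter on a fresh variable $x_u$. Its two teams are the sets of threads below the two children. Write its data as $v_u$, $f_{u,i}$, $B_{u,i}$ and $W_{u,c}$, and initialise $x_u$ to $v_u$. Each leaf $i$ has a register $y_i$, initially $0$. Call a leaf *settled* if $y_i=1$, and an internal node settled if $x_u\in W_{u,0}\cup W_{u,1}$.

Thread $i$ sets $y_i$ to $1$, and applies $f_{u,i}$ at each of its ancestors $u$, working upwards. It then descends from the root. At node $u$ it reads $x_u$, and moves to child $1$ if the value is in $W_{u,1}$ and to child $0$ otherwise. It returns the leaf that it reaches. This takes at most $2n-1$ steps.

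The guarantee $g_i$ allows $y_i$ to be set to $1$. It also allows $f_{u,i}$ to be applied to $x_u$, provided that $x_u\in B_{u,i}$ and the child of $u$ towards $i$ is settled.

The facts $y_j=1$ and $x_u\in W_{u,c}$ are stable under all guarantees, the latter by (A3). By (A2), so is the following invariant $J$: at every internal node, either $x_u=v_u$, or $x_u\in W_{u,c}$ for a settled child $c$.

The assertion of thread $i$ is the conjunction of $J$ with these facts:

- $y_i=0$, if it has not yet moved;
- $x_u\in B_{u,i}$, for each ancestor that it has not yet updated;
- every node that it has updated is settled;
- $x_u\in W_{u,c}$, for each move from $u$ to child $c$ made during its descent.

These hold initially. They are stable under the other guarantees, the second by (A1). Each upward step satisfies $g_i$ and settles its node, by $J$, (A2) and (A3). The descent starts at the settled root, and by $J$ it visits only settled nodes. Each read therefore establishes the next fact of the last kind.

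Define $\mathit{win}=j$ to mean that $y_j=1$ and that every ancestor $u$ of $j$ has $x_u\in W_{u,c}$ for its child $c$ towards $j$. At most one $j$ qualifies. Properties (S1)–(S3) follow from the facts just established. ∎

*Related work.* The tournament follows the reduction of consensus to team consensus in [Rup00]. The additional point is that an arbiter supplies stable assertions for it.

## 7. Ghost elimination

A sequence of selectors can store an entire run of an abstract algorithm in real variables. Let $P$ be an abstract algorithm, not necessarily terminating. For each round $t\ge1$, take a fresh copy $\mathit{Sel}_t$ of a selector and registers $\mathit{prop}_{t,i}$, initially $\bot$. Thread $i$ runs the following code, in which `m`, `s`, `s'`, `j` and `t` are local.

```
m := m0;  s := start state of thread i of P for input in_i;  t := 1
while s is not final do
    prop[t,i] := step_i(m, s)
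    j := result of running thread i of Sel[t]
    (m, s') := prop[t,j]
    if j = i then s := s'
    t := t + 1
out_i := output of s
```

The proof shows that $\mathit{prop}_{t,j}$ is never $\bot$ when it is read, so the behaviour in that case is immaterial.

**Theorem 7.1 (ghost-elimination).** This program has an annotation with an invariant $J$, and a function $\mathit{log}$ from $J$ to finite runs of $P$, such that:

1. initially $\mathit{log}$ is the run with no steps for the given inputs;
2. each guarantee step from a state in $J$ preserves $J$ and the inputs, and either leaves $\mathit{log}$ unchanged or extends it by one step;
3. the final assertions of thread $i$ imply that it has terminated in $\mathit{log}$ with output $out_i$.

If $P$ solves a task, this gives a partial derivation for the task. In that case the program is live if the selector is live, and the derivation is total if the selector is bounded.

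*Proof.* **Invariant.** Write $\mathit{win}_t$ for the winner in $\mathit{Sel}_t$. Let $J$ say that there is a run $K_0\to\dots\to K_h$ of $P$, from its initial configuration for the given inputs, with the following properties.

- **(J1)** For $t\le h$, $\mathit{win}_t$ is the thread that takes step $t$. For $t>h$, $\mathit{win}_t$ is undefined.
- **(J2)** If $\mathit{prop}_{t,j}\ne\bot$, then $t\le h+1$, thread $j$ is not final in $K_{t-1}$, and $\mathit{prop}_{t,j}$ is the result of its step from $K_{t-1}$.
- **(J3)** If $\mathit{prop}_{t,j}=\bot$, then the state of $\mathit{Sel}_t$ satisfies the entry assertion of $j$.

By (J1) and determinism the run is unique. Call it $\mathit{log}$. The initial state of a selector satisfies every entry assertion, so by (S2) it has no winner. Hence $J$ holds initially with $h=0$. From (J3) and (S2),

$$\mathit{win}_t=j\ \Longrightarrow\ \mathit{prop}_{t,j}\ne\bot. \tag{6}$$

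**Guarantees.** The relation $g_i$ allows steps between states of $J$ that preserve $\mathit{log}$ or extend it by one step, and that do just one of the following:

- change $out_i$;
- set a register $\mathit{prop}_{t,i}$ that was $\bot$;
- change one $\mathit{Sel}_t$ according to the selector's guarantee for $i$.

**Assertions.** At entry, thread $i$ asserts $J$ and that all its proposals are $\bot$. During round $t$, it asserts that:

- $J$ holds and $h\ge t-1$;
- $m$ and $s$ are the memory and its own local state in $K_{t-1}$;
- its proposals for later rounds are $\bot$.

Before proposing, it also asserts $\mathit{prop}_{t,i}=\bot$. Afterwards it asserts $\mathit{prop}_{t,i}\ne\bot$, together with its current assertion in $\mathit{Sel}_t$. On leaving the loop, it asserts $J$ and that $s$ is its final local state in $K_h$. After its last step it adds that $out_i$ is the output of $s$.

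These assertions are stable. Other threads only extend $\mathit{log}$, respect their selector guarantees, and leave the proposals and output of $i$ alone.

**Steps.** Reading the input and writing the output clearly respect the annotation. Writing a proposal preserves (J2), by the assertion about $m$ and $s$. The entry assertion of $\mathit{Sel}_t$ holds before that write by (J3), and hence after it.

Consider a step of $i$ in $\mathit{Sel}_t$. Since $\mathit{prop}_{t,i}\ne\bot$, we have $t\le h+1$. Clause (J3) is preserved, because it is vacuous for $i$ and the entry assertions of the other threads are stable. If $\mathit{win}_t$ is unchanged, so is $\mathit{log}$. Otherwise, by (S1), it changes from undefined to some $j$, and so $t=h+1$. Then (J3) and (S2) give $\mathit{prop}_{t,j}\ne\bot$. By (J2), thread $j$ can take a step from $K_h$. Extending the run by that step restores $J$.

When the selector returns $j$, (S3) gives $\mathit{win}_t=j$, so $t\le h$. By (6) and (J2), $\mathit{prop}_{t,j}$ holds the memory and the local state of $j$ in $K_t$. Reading it establishes the assertion for the next round, or for leaving the loop. This proves claims 1–3.

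**Tasks.** Suppose $P$ solves a task. In a state satisfying a final assertion of every thread, $\mathit{log}$ is a complete run of $P$ with the recorded outputs. As the guarantees preserve the inputs, condition (2) holds.

No admissible trace or run passes through infinitely many rounds, since its increasing logs would form an infinite run of $P$. If the selector is bounded, each round takes boundedly many program steps, so the derivation is total.

Finally, consider a run in which every thread that starts either terminates or keeps moving. Its steps in $\mathit{Sel}_t$ form a run of the selector with the same property. If the selector is live, each of these runs is finite, and hence so is the whole run. ∎

An invariant of $P$ may mention all program counters and local variables. Composed with $\mathit{log}$, it becomes an invariant of the shared state. Thus $\mathit{log}$ is a retrieve function that does the work of the ghost variables.

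*Related work.* Agreeing on one step at a time is the idea of Herlihy's universal construction [Her91]. Theorem 7.1 adds that, when the agreement is made by selectors, the construction can itself be verified without ghost variables.

## 8. Total correctness

The preceding sections combine to give the first classification.

**Theorem 8.1 (total-classification).** For any machine and any $n\ge2$, the following are equivalent.

1. Some type of the machine has an $n$-arbiter.
2. Every solvable task for $n$ threads is totally derivable.
3. Consensus for $n$ threads is totally derivable.

*Proof.* Lemma 6.2 and Theorem 7.1 show that 1 implies 2. Consensus is solvable, so 2 implies 3. Theorem 5.4 shows that 3 implies 1. ∎

Condition 1 concerns a single type, so combining types never reaches a level that none of them reaches alone. It also concerns only updates. The results returned by instructions other than read make no difference.

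The examples of Section 4 compare with the known consensus numbers [Her91, MPR18, Asp25] as follows.

| Instructions | Consensus number | Rely/guarantee number |
|---|---|---|
| read, write | 1 | 1 |
| swap, test-and-set, fetch-and-add | 2 | 1 |
| one-place shifts of $w\ge4$ bits | at least $w$ | 2 |
| sliding window of size $k$ | $k$ | $k$ |
| compare-and-swap | $\infty$ | $\infty$ |

**Corollary 8.2 (number-computable).** A type with $k$ distinct updates has rely/guarantee number at most $k$ or equal to $\infty$. The number of a finite type is computable.

*Proof.* In a $(k+1)$-arbiter, two threads $i$ and $j$ have the same update $f$. By (A1), $B=B_i\cap B_j$ is closed under $f$. Replacing both $B_i$ and $B_j$ by $B$ preserves (A1)–(A3). So does adding any number of threads with update $f$ and set $B$. For a finite type it therefore suffices to search for arbiters with at most $k+1$ threads. ∎

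## 9. Confluence

Theorem 5.4 depends on termination under the rely, so it says nothing about algorithms that wait. For forgetful types a stronger conclusion holds without that assumption.

Relations $a$ and $b$ *commute* if, whenever $\sigma\,a^*\,\sigma'$ and $\sigma\,b^*\,\sigma''$, there is a state $\tau$ with $\sigma'\,b^*\,\tau$ and $\sigma''\,a^*\,\tau$.

**Definition 9.1 (confluent).** A machine is *confluent* if $G_1\cup\dots\cup G_k$ commutes with $G_{k+1}$, for every program on the machine, every initial state and every $1\le k<n$.

**Lemma 9.2 (forgetful-confluent).** A machine whose types are all forgetful is confluent.

*Proof.* Let $(\sigma,l)\in R_i$ and $(\sigma,l')\in R_j$, where $i\ne j$ and neither local state is final. Then $(\sigma\cdot l,\,l')\in R_j$ and $(\sigma\cdot l',\,l)\in R_i$. The sets

$$\{\sigma\cdot l,\ \sigma\cdot l\cdot l'\}\qquad\text{and}\qquad\{\sigma\cdot l',\ \sigma\cdot l'\cdot l\}$$

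intersect. If the variables differ, this is because the instructions commute. Otherwise it is Definition 4.3.

So a $G_i$-step and a $G_j$-step from one state can be closed into a square, using at most one $G_j$-step and at most one $G_i$-step respectively. The same is trivially true if either initial step is omitted. Given two finite paths, fill the grid that they span one square at a time. ∎

On a confluent machine, no derivation can exclude the possibility that every thread behaves as if it were alone.

**Lemma 9.3 (solo-merge).** On a confluent machine, let each thread $i$ reach $(\sigma_i,l_i)$ by a finite solo run from $(\sigma_0,\iota_i)$. Then there is a virtual configuration $(\tau;l_1,\dots,l_n)$ in which $\tau$ agrees with each $\sigma_i$ on the variables that only thread $i$ updates. Moreover, $(\sigma_0,\tau)\in(\bigcup_iG_i)^*$.

*Proof.* We construct states $\tau_k$ such that $\sigma_0\,(G_1\cup\dots\cup G_k)^*\,\tau_k$, and $\sigma_i\,E_i^*\,\tau_k$ for all $i\le k$. Take $\tau_1=\sigma_1$. Since $\sigma_0\,G_{k+1}^*\,\sigma_{k+1}$, confluence gives a state $\tau_{k+1}$ with

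$$\tau_k\ G_{k+1}^*\ \tau_{k+1}\qquad\text{and}\qquad\sigma_{k+1}\ (G_1\cup\dots\cup G_k)^*\ \tau_{k+1}.$$

This state has the required properties. Put $\tau=\tau_n$. Steps in $E_i$ preserve both the property $(\sigma,l_i)\in R_i$ and the variables that only thread $i$ updates. ∎

**Corollary 9.4 (no-mutual-exclusion).** Consider a program that uses only reads, writes, swap, test-and-set and fetch-and-add. Suppose each of threads $1$ and $2$, when run alone from $\sigma_0$, sets a flag $cs_i$ that no other thread updates. If guarantees $g_i$ satisfy (1), then every set of states that contains $\sigma_0$ and is stable under them contains a state with both flags set.

*Proof.* The machine is confluent by Example 4.4 and Lemma 9.2. Apply Lemma 9.3, stopping threads $1$ and $2$ when their flags are set and giving the other threads empty runs. By Lemma 3.2, with $q$ the universal relation, the guarantees lead from $\sigma_0$ to $\tau$. ∎

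This covers Peterson's algorithm, the bakery algorithm, test-and-set locks and ticket locks. It also covers every variant of them with additional real variables.

*Related work.* The grid argument is Hindley's commutation lemma [Hin64]. Cohen [Coh14] and Lahav and Vafeiadis [LV15] showed that suitably restricted Owicki–Gries reasoning remains sound on weak memory. Arlt and Vafeiadis [AV26] have shown that RGSep is sound under release/acquire. Since mutual exclusion needs fences or atomic updates [AGH+11], such results already point to the read/write case of Corollary 9.4. They do not give the other cases, because swap, test-and-set and fetch-and-add implement correct locks under release/acquire.

## 10. Partial correctness

Any failure of confluence can be turned into a selector. Two threads replay the paths that cannot be joined, and each gives up if it notices the other.

**Lemma 10.1 (conflict-to-selector).** A machine that is not confluent has a live selector for two threads.

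*Proof.* Take a program and an initial state for which $a=G_1\cup\dots\cup G_k$ and $b=G_{k+1}$ do not commute. Choose witnessing paths $s_0\,a\,s_1\,a\cdots a\,s_m$ and $t_0\,b\,t_1\,b\cdots b\,t_{m'}$, with $s_0=t_0$. Put

$$H_e=\{\sigma\mid s_e\,b^*\,\sigma\},\qquad H'_e=\{\sigma\mid t_e\,a^*\,\sigma\},$$

so that $H_m\cap H'_{m'}=\emptyset$.

The step from $s_{e-1}$ to $s_e$ applies an instruction $\varphi_e$ to some variable. It comes from a local state $l$ with $(s_{e-1},l)\in R_i$ for some $i\le k$. That membership is preserved by $b$-steps, so

$$\text{applying }\varphi_e\text{ in any state of }H_{e-1}\text{ is an }a\text{-step}. \tag{7}$$

The symmetric statement holds for the second path.

Name the two new threads $0$ and $1$. They share a copy of the variables of the original program, whose joint value $z$ is initially $s_0$. They also share registers $y_0$ and $y_1$, initially *idle*. Thread $0$ runs this code.

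```
y0 := busy
for e := 1 to m do
    if y1 ≠ idle then goto lose
    apply φ_e
if y1 ≠ idle then goto lose
y0 := won;  return 0

lose: y0 := lost;  wait until y1 ∈ {won, lost}
      return (if y1 = won then 1 else 0)
```

Thread $1$ is symmetric, except that it always returns $0$ after waiting. The program is live: a thread waits only after seeing that the other has started, and each thread sets its register to *won* or *lost* within a bounded number of its own steps.

The guarantee $g_0$ allows $y_0$ to change from *idle* to *busy*, from *busy* to *lost*, or from *busy* to *won* when $z\in H_m$. It also allows an $a$-step on $z$ when $y_0=\mathit{busy}$. The guarantee $g_1$ is symmetric. Since $H_m$ is closed under $b$ and $H'_{m'}$ under $a$, both guarantees preserve

$$J:\qquad(y_0=\mathit{won}\Rightarrow z\in H_m)\ \land\ (y_1=\mathit{won}\Rightarrow z\in H'_{m'}).$$

Under $J$, the two registers cannot both be *won*.

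Thread $0$ always asserts $J$ and the value of $y_0$. Until it wins or loses, it also asserts $y_1=\mathit{idle}\Rightarrow z=s_e$, where $e$ is the number of instructions $\varphi$ it has applied. This is stable, because every non-identity step of $g_1$ leaves $y_1\ne\mathit{idle}$.

After reading $y_1=\mathit{idle}$, and until its next step, it also asserts $z\in H_e$. This follows from the previous assertion, and is stable because $H_e$ is closed under $b$. It ensures that the next step satisfies $g_0$: by (7) if $e<m$, and directly if $e=m$. After waiting, the thread asserts the value of $y_1$ that it saw, which is stable. The assertions of thread $1$ are symmetric.

On $J$, define $\mathit{win}=1$ if $y_1=\mathit{won}$. Define $\mathit{win}=0$ if $y_0=\mathit{won}$ or both registers are *lost*. These conditions are disjoint and stable, which gives (S1). At entry $y_i=\mathit{idle}$, which gives (S2). The final assertions give (S3). ∎

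**Lemma 10.2 (selector-extend).** A machine with a live selector for two threads has a live selector for every $n\ge2$.

*Proof.* Let $D$ be the two-thread selector, with roles $0$ and $1$. By induction, let $S$ be a live selector for threads $1,\dots,n-1$, on disjoint variables. Add a register $\mathit{res}$, initially $\bot$.

- A thread $i<n$ runs $S$. If that returns $i$, it runs role $0$ of $D$. If that returns $0$, it writes $i$ to $\mathit{res}$.
- Thread $n$ runs role $1$ of $D$. If that returns $1$, it writes $n$ to $\mathit{res}$.
- Every thread finally waits until $\mathit{res}\ne\bot$, and returns its value.

The guarantee of $i<n$ allows its guarantee steps in $S$. When $\mathit{win}_S=i$, it also allows the guarantee steps of role $0$. When in addition $\mathit{win}_D=0$, it allows writing $i$ to $\mathit{res}$. The guarantee of $n$ allows the guarantee steps of role $1$, and writing $n$ to $\mathit{res}$ when $\mathit{win}_D=1$.

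By (S1), all these steps preserve the following invariant $J$: if $\mathit{res}=i<n$, then $\mathit{win}_S=i$ and $\mathit{win}_D=0$; and if $\mathit{res}=n$, then $\mathit{win}_D=1$. Under $J$, no permitted write changes a value of $\mathit{res}$ other than $\bot$. Define $\mathit{win}=\mathit{res}$ on the states of $J$ where $\mathit{res}\ne\bot$. This gives (S1).

Every assertion includes $J$. While in $S$, thread $i$ asserts its assertion for $S$, together with the following: either $\mathit{win}_S$ is defined and differs from $i$, or $D$ satisfies the entry assertion of role $0$. This is preserved by steps in $S$ and by steps of role $1$. Another thread can take a step of role $0$ only when the first alternative holds.

While in $D$, thread $i$ asserts $\mathit{win}_S=i$ and the assertion of role $0$. This is stable, since no other thread may then play that role. Thread $n$ uses the assertions of role $1$. By (S3) for the components, each write to $\mathit{res}$ satisfies its guarantee. A waiting thread asserts just $J$, and a final local state asserts the value read from $\mathit{res}$. This gives (S3). Property (S2) follows from $J$ and (S2) for the components.

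For liveness, consider a run in which every thread that starts either terminates or keeps moving. At most one thread plays role $0$, so the steps in each component form a run of that component. Hence no thread stays in either component forever. By (S2), a winner in either component has started in it. So if any thread finishes $S$, its winner also finishes and enters $D$. If any thread enters $D$, the player of the winning role eventually writes $\mathit{res}$. Every thread that waits therefore terminates. ∎

**Theorem 10.3 (partial-classification).** For every machine, exactly one of the following holds.

1. The machine is confluent and, for every $n\ge2$, the partially derivable tasks are exactly the communication-free tasks.
2. The machine is not confluent and, for every $n\ge2$, the partially derivable tasks are exactly the solvable tasks.

The first case holds if all types are forgetful. The second holds if some type has a $2$-arbiter.

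*Proof.* A communication-free task is derivable on any machine. Thread $i$ writes $\delta_i(in_i)$ to $out_i$, and guarantees to change nothing else.

Suppose the machine is confluent, and a live program for a task has a partial derivation. Each solo run from an initial state terminates, with an output $\delta_i(in_i)$ that depends only on the thread's own input. For any input vector, Lemma 9.3 gives a virtual configuration in which all threads are final and have these outputs. By Lemma 3.2, the outputs satisfy $\Delta$. So the task is communication-free.

If the machine is not confluent, Lemmas 10.1 and 10.2 and Theorem 7.1 make every solvable task partially derivable. The converse was shown in Section 3.

The claim about forgetful types is Lemma 9.2. A $2$-arbiter makes two-thread consensus derivable, by Theorem 8.1, which excludes the first case. ∎

In particular, the assignments, conditionals, loops and recursion of [HMM21], without further atomic instructions, derive only communication-free tasks. Adding fetch-and-add, swap or test-and-set changes nothing. Adding compare-and-swap gives every solvable task.

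*Related work.* Yatapanage [Yat26] observes that the classic rely/guarantee examples, such as parallel search and the prime sieve, involve only mild interference. Theorem 10.3 gives that observation a precise counterpart. With forgetful instructions, communication may save work, but the correctness of a derived solution to a task cannot depend on it.

## 11. Conclusions

Whether rely/guarantee development can do without ghost variables depends on whether a single variable can stably record the outcome of a race. If it can do so for $n$ threads, every solvable $n$-thread task has a total derivation, with a retrieve function in place of the ghost state. If it cannot, consensus has none. To this extent Jones' preference for abstraction can always be followed on a machine with compare-and-swap. On a machine with only forgetful instructions it cannot be followed even for a lock.

The negative results concern parallel introduction with conditions on the shared state. They do not apply to logics with ownership, to postconditions over whole traces, or to proofs that expand a parallel composition into its interleavings. The positive results establish that derivations exist in the trace model. They use many variables and large registers, and are not intended as efficient implementations. The proofs have not been mechanised.

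### 11.1 Future work

The dichotomy of Theorem 10.3 holds for every machine, but its two local tests leave one case unclassified. This is a machine with no $2$-arbiter and a non-forgetful type. In such a type, whenever the sets (3) are disjoint, one of the two updates undoes the other. We do not know whether confluence is decidable for finite types of this kind.

Two further questions are which individual tasks remain totally derivable above the rely/guarantee number of a machine, and how much memory ghost elimination requires.
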